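\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}

\title{Logarithmic corrections to the equation of state\\ of QED at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in closed form, every logarithm of the coupling in the pressure of hot quantum electrodynamics with $N$ massless flavours through order $e^{14}$. At zero chemical potential the first logarithm is $N^{5/2}T^4e^9\ln e/(192\sqrt3\,\pi^7)$. The others occur at orders $e^{11}$, $e^{12}$, $e^{13}$ and $e^{14}$. The $k$-th power of $\ln e$ first appears at order $e^{6k+3}$, and its coefficient is given for all $k$. The calculation uses dimensional reduction, including operators with up to four derivatives. It is extended to any fixed ratio of chemical potential to temperature, where we obtain all logarithms through order $e^{10}$.
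\end{abstract}

\section{Introduction}

The pressure of massless QED at temperature $T$ and zero chemical potential $\mu_e$ was computed through order $e^5$ by Parwani and Corian\`o \cite{PC}. Their series contains odd powers of $e$, caused by Debye screening, but no $\ln e$. Here we find the order at which logarithms begin, and compute the first five of them.

Let us recall what has been learnt since \cite{PC}. The $e^4$ term was obtained analytically in \cite{AZ}, and the $e^5$ term was confirmed in \cite{ZK,And}. At order $e^6$ the part proportional to $N^3$ is known \cite{GKV}, and so is the infrared-sensitive sector \cite{GM}. Complete four-loop results exist for cold QED \cite{cold} and for hot Yang--Mills theory \cite{YM} but, to our knowledge, not for hot QED. As for logarithms, at $\mu_e=0$ there is none at order $e^6$ \cite{KLRS}, and none in the leading large-$N$ interaction pressure \cite{IR}. At $\mu_e\neq0$ there is a term $e^6\ln e$ \cite{BIR,V}. We know of no published logarithmic coefficient for hot QED beyond that order.

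A full calculation at order $e^{14}$ would involve eight-loop diagrams. The logarithms are accessible because they are tied to ultraviolet divergences of the three-dimensional theory of the static modes. We take this method, and the summation of leading logarithms by a running mass, from the work of Braaten and Nieto on scalar theory \cite{BN}. The static theory for QED was set up in \cite{L,BIP,And}, and higher-dimensional operators in reduced gauge theories are treated in \cite{Ch}. We need its potential to three loops, which can be read off from Vuorinen's work \cite{V}. We also need its four-derivative terms at one loop, and its two-derivative term at two loops for an arbitrary background $A_0$. Both are derived below.

All statements concern the weak-coupling expansion at fixed $N$. We do not compute the non-logarithmic terms beyond $e^5$, and our coefficients do not depend on them.

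We use the Euclidean imaginary-time formalism in $d=3-2\epsilon$ spatial dimensions, with ${\rm tr}\,1=4$. The charge $e$ is the $\overline{\rm MS}$ coupling at the scale $\bar\Lambda=\pi T\exp(-\gamma)$, where $\gamma$ is Euler's constant. We abbreviate
\begin{equation}
a=\frac{e^2}{4\pi^2},\qquad g^2=aN,\qquad h=\frac{g^2}{3},\qquad
s=7\zeta(3),\qquad t=31\zeta(5).
\end{equation}
Momenta are measured in units of $2\pi T$, so that $P/T^4=8\pi^3\,P/T$. The bosonic and fermionic one-loop sum-integrals of the $n$-th power of a massless scalar propagator are called $b_n$ and $f_n$.

Sect.~2 recalls how the known terms arise. Sect.~3 identifies and evaluates the diagrams that contain logarithms. The static action is obtained in Sect.~4 and reduced to four couplings in Sect.~5. Sect.~6 assembles the pressure, and Sect.~7 treats $\mu_e\ne0$. The results are collected in Sect.~8. Two appendices contain the three-loop and two-loop input.

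\section{Lower Orders}

The pressure splits as \cite{BN,And}
\begin{equation}
P=p_E+P_{\rm soft},\qquad
P_{\rm soft}=\frac TV\ln\int{\cal D}A\,\exp(-S_3). \label{split}
\end{equation}
Here $p_E$ is the sum of unresummed vacuum diagrams. The action $S_3$ of the static photon field is generated by the one-particle irreducible diagrams of QED, expanded in their external momenta before integration. We renormalise the static theory at the scale $2\pi T$. Then $p_E$ and the coefficients in $S_3$ have expansions in powers of $e$ with no $\ln e$.

The electrostatic field has a mass $m$, with $m^2=h\,(1+h-\frac32a+\dots)$ as we rederive below. Its one-loop determinant gives $P_{\rm soft}=Tm^3/12\pi$, that is
\begin{equation}
\frac{P_{\rm soft}}{T^4}=\frac{2\pi^2}{9\sqrt3}\,g^3
+\Big(\frac{\pi^2}{9\sqrt3}-\frac{\pi^2}{2\sqrt3\,N}\Big)g^5+\dots \label{low}
\end{equation}
These are the odd terms of \cite{PC}, after conversion from the scale $\bar\Lambda^2=4\pi T^2\exp(-\gamma)$ used there.

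The static theory has no charged fields, so $A_i$ enters only through the magnetic field $\vec B$. The propagator $\delta_{ij}-q_iq_j/q^2$ of $\vec B$ is bounded, and hence there are no infrared divergences. Apart from its couplings, every renormalised diagram of $P_{\rm soft}$ is a power of $m$ times a polynomial in $\ln m$. Since $\ln m-\ln g$ is a power series in $g^2$, the logarithms of the coupling are exactly the ultraviolet logarithms of the static theory.

\section{Diagrammatics of the Static Theory}

Until Sect.~7 we set $\mu_e=0$. Let $\phi$ be the canonically normalised electrostatic field. Charge conjugation and Euclidean time reflection make $S_3$ even in $\phi$ and in $\vec B$ separately.

An interaction with $n$ fields has a coefficient $O(g^n)$. Suppose it carries $k$ derivatives, counting $\vec B$ as one field and one derivative. By dimensional analysis it multiplies $Tm^3$ by a factor $O(g^nm^{n/2+k-3})$. We write this factor as $g^w$ and call $w$ the weight:
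\begin{equation}
w\ \ge\ 3\,(n/2-1)+k . \label{weight}
\end{equation}
A connected vacuum graph is of order $g^{3+\sum w}$. A graph with $L$ loops has $\sum(n/2-1)=L-1$, so it is $O(g^{3L})$.

Local field redefinitions have unit Jacobian in dimensional regularisation and leave (\ref{split}) unchanged \cite{Arzt}. We use them to remove the higher-derivative quadratic terms and all interactions containing $\nabla^2\phi$. After partial integration the latter include $\phi^{n-2}(\nabla\phi)^2$. This leaves
\begin{equation}
{\cal L}_3=\tfrac12(\nabla\phi)^2+\tfrac12m^2\phi^2+\tfrac12\vec B^2
+\frac{\lambda_0}{24}\phi^4+\kappa\,\phi^2\vec B^2
+\frac{\xi}{24}\big[(\nabla\phi)^2\big]^2+\sigma\phi^6+\dots \label{L3}
\end{equation}
The four interactions have weights $3,5,7,8$. The weight of $\sigma$ is 8 rather than 6 because the one-loop potential of massless fermions is a quartic polynomial. Each omitted operator either has $w\geq9$, or contains $\vec B$ and has $w\ge7$.

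Through order $g^{14}$ we need $\sum w\le11$. Graphs with one vertex are products of one-loop integrals, which are finite in three dimensions. Graphs in which only one vertex contains $\vec B$ have a scaleless loop and vanish. The remaining combinations of vertices are
\begin{equation}
\lambda_0^2,\qquad\lambda_0\xi,\qquad\kappa^2,\qquad\lambda_0\sigma,\qquad\lambda_0^3 . \label{list}
\end{equation}
Among these graphs we may again discard products of one-loop integrals. The others have only a simple pole in $\epsilon$, so their logarithms can be found at $d=3$.

We use $G(r)=\exp(-mr)/4\pi r$ and $\langle\phi^2\rangle=-m/4\pi$. A two-vertex graph is an integral over the separation $r$. A term $c/r^3$ in the short-distance expansion of its integrand gives $-4\pi c\ln m$. Below, the sign $\doteq$ denotes the logarithmic part of a contribution to $P/T$.

\medskip\noindent{\bf $\bullet$ $\lambda_0^2$ and $\lambda_0\xi$}

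The coefficient of $r^{-3}$ in $(4\pi G)^4$ is $-4m$. The expansion
\[
(1+x)\exp(-x)=1-\tfrac12x^2+\tfrac13x^3-\tfrac18x^4+\tfrac1{30}x^5+\dots
\]
shows that the coefficient in $(4\pi G')^4$ is $(\frac2{15}-2)m^5=-\frac{28}{15}m^5$. Therefore, up to terms of order $\xi^2$,
\begin{equation}
\frac1{48}\int d^3r\,\big(\lambda_0^2G^4+2\lambda_0\xi\,G'^4\big)\doteq
\frac{\lambda^2m}{768\pi^3}\ln m,\qquad
\lambda\equiv\lambda_0+\frac7{15}\,\xi m^4 . \label{bb}
\end{equation}

\medskip\noindent{\bf $\bullet$ $\kappa^2$}

At $r\neq0$ we have $\langle B_iB_j\rangle=\partial_i\partial_j(1/4\pi r)$, whose square is $6/(16\pi^2r^6)$. The coefficient of $r^5$ in $\exp(-2mr)$ is $-4m^5/15$, so
\begin{equation}
2\kappa^2\int d^3r\,G^2\,\frac{6}{16\pi^2r^6}\doteq\frac{\kappa^2m^5}{20\pi^3}\ln m . \label{kk}
\end{equation}

\medskip\noindent{\bf $\bullet$ $\lambda_0\sigma$}

Contracting two legs of the sextic vertex shifts $\lambda$ in (\ref{bb}) by $360\,\sigma\langle\phi^2\rangle$. This contributes $-(15\lambda\sigma m^2/64\pi^4)\ln m$.

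\medskip\noindent{\bf $\bullet$ $\lambda_0^3$}

There are two graphs. In the first, a tadpole shifts $m$ in (\ref{bb}) by $-\lambda/16\pi$, which gives $-(\lambda^3/12288\pi^4)\ln m$. The second is a ring of three bubbles and has no subdivergence:
\begin{equation}
-\frac{\lambda^3}{48}\int\frac{d^3q}{(2\pi)^3}\Big(\frac{\arctan(q/2m)}{4\pi q}\Big)^3
\doteq\frac{\lambda^3}{49152\pi^2}\ln m .
\end{equation}

In these last three graphs the difference between $\lambda$ and $\lambda_0$ matters only from order $g^{16}$. The logarithmic part of the pressure through order $g^{14}$ is thus
\begin{equation}
\frac{P_{\log}}{T}=\left[\frac{\lambda^2m}{768\pi^3}+\frac{\kappa^2m^5}{20\pi^3}
+\frac{(\pi^2-4)\lambda^3}{49152\pi^4}-\frac{15\lambda\sigma m^2}{64\pi^4}\right]\ln g . \label{master}
\end{equation}
The terms involving $\lambda_0$ alone are familiar from scalar theory \cite{BN}. To evaluate (\ref{master}) we need $m$ and $\lambda$ to relative order $g^4$, and $\kappa$ and $\sigma$ at leading order.

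\section{The Static Action}

Put $v=eA_0$ and $\vec b=e\nabla\times\vec A$. Neither is renormalised. In a static background the fermionic frequencies become $M=n+\frac12+v(\vec x)$. Write
\begin{gather}
Y=(\nabla v)^2,\qquad Z=\nabla^2v,\nonumber\\
\ell(v)=-\psi(\tfrac12+v)-\psi(\tfrac12-v)-2\gamma-4\ln2=2sv^2+2tv^4+\dots
\end{gather}
With our choice of $\bar\Lambda$, and up to $O(\epsilon)$,
\begin{equation}
16\pi^2f_2=\frac1\epsilon+\ell,\qquad16\pi^2b_2=\frac1\epsilon-4\ln2 . \label{f2}
\end{equation}
We shall show that $S_3=(2\pi a)^{-1}\int d^3x\,{\cal L}$, where the terms we need are
\begin{equation}
{\cal L}=U(v)+\tfrac12K(v)Y+\tfrac12(1+h\ell)\,\vec b^{\,2}
-\frac h{960}\big(12\ell''Z^2+7\ell'''YZ+\ell''''Y^2\big). \label{L}
\end{equation}

\medskip\noindent{\bf $\bullet$ The potential}

A constant $v$ is an imaginary chemical potential. Hence $U=-a\,p_E(v)/4\pi^2T^4$, up to a constant. The three-loop result of \cite{V}, stated and expanded in Appendix A, gives
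\begin{align}
U&=\tfrac12hV_2v^2-hV_4v^4+O(g^6v^6),\nonumber\\
V_2&=1-\tfrac32a+a^2\big(\tfrac{35}{16}+\ln2\big)-ah\big(\tfrac{13}4+10\ln2\big),\label{V}\\
V_4&=1-\tfrac32a+a^2\big(\tfrac{35}{16}+\tfrac14s\big)-ah\big(\tfrac14+42\ln2-\tfrac12s\big).\nonumber
\end{align}

\medskip\noindent{\bf $\bullet$ Derivative terms at one loop}

The magnetic term in (\ref{L}) is the usual vacuum polarisation $\frac23e^2Nf_2\,\vec b^{\,2}$ with its pole subtracted.

For the electric terms, each frequency contributes the determinant of $\vec\gamma\cdot\nabla+i\gamma_0M(\vec x)$. The Dirac operator is Weyl covariant, and in odd dimensions there is no Weyl anomaly. So this is the determinant for unit mass in the metric $\hat g_{ij}=M^2\delta_{ij}$. The standard heat-kernel expansion of the squared Dirac operator \cite{Vas} gives, for each frequency, the action
\begin{equation}
2N\int\frac{d\tau}{\tau}\frac{\exp(-\tau)}{(4\pi\tau)^{d/2}}\int d^dx\sqrt{\hat g}
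\Big[1-\frac\tau{12}{\cal R}-\frac{\tau^2}{40}\Big({\cal R}_{ij}{\cal R}^{ij}-\frac13{\cal R}^2\Big)+\dots\Big]. \label{hk}
\end{equation}
The $\tau^2$ term has a convergent frequency sum and is written for $d=3$, where ${\cal R}_{ijkl}^2=4{\cal R}_{ij}^2-{\cal R}^2$.

Up to a total derivative, $\sqrt{\hat g}\,{\cal R}=(d-1)(d-2)|M|^{d-4}Y$. The one-loop part of $K$ is therefore $\frac23(d-1)e^2Nf_2$, which after subtraction is $h(\ell-1)$.

The traceless Ricci tensor of $\hat g$ is the traceless part of $M\partial_i\partial_jM^{-1}$. The last term of (\ref{hk}) thus adds to ${\cal L}$
\begin{equation}
-\frac{3h}{80}\sum_n|M|\Big[(\partial_i\partial_jM^{-1})^2-\tfrac13(\nabla^2M^{-1})^2\Big]
\simeq-\frac h{160}\sum_n\frac{4M^2Z^2-7MYZ+4Y^2}{|M|^5}. \label{four}
\end{equation}
Here $\simeq$ means equality up to total derivatives. We have used, for any $f(v)$ and with $v_i=\partial_iv$,
\[
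f\,v_iv_jv_{ij}\simeq-\tfrac12(fYZ+f'Y^2),\qquad
f\,v_{ij}v_{ij}\simeq fZ^2+\tfrac32f'YZ+\tfrac12f''Y^2 .
\]
The sums $\sum|M|^{-3}=\ell''/2$, $\sum M|M|^{-5}=-\ell'''/6$ and $\sum|M|^{-5}=\ell''''/24$ turn (\ref{four}) into the last term of (\ref{L}).

\medskip\noindent{\bf $\bullet$ The kinetic term at two loops}

Adding the two-loop term derived in Appendix B,
\begin{equation}
K=1+h(\ell-1)+\frac{ah}{16}\Big[43-32\ln2+4\ell+16v\ell'-\tfrac12(1-4v^2)\ell''\Big]. \label{K}
\end{equation}
In the expansion $K=K_0+K_2v^2+K_4v^4+\dots$ we need
\begin{gather}
K_0=1-h+ah\big(\tfrac{43}{16}-2\ln2-\tfrac18s\big),\nonumber\\
K_2=2hs+ah\big(5s-\tfrac34t\big),\qquad K_4=2ht+O(g^4). \label{Kn}
\end{gather}

\section{On-Shell Couplings}

We now bring (\ref{L}) to the form (\ref{L3}). The quadratic kernel is $hV_2+K_0q^2-\frac1{10}hs\,q^4+O(hq^6)$. Let it vanish at $q^2=-m^2$, and let $R$ be its derivative with respect to $q^2$ there. Writing $m^2=h\eta$, we have
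\begin{align}
\eta&=V_2/K_0-\tfrac1{10}h^2s\nonumber\\
&=1+h-\tfrac32a+h^2\big(1-\tfrac1{10}s\big)+a^2\big(\tfrac{35}{16}+\ln2\big)
-ah\big(\tfrac{119}{16}+8\ln2-\tfrac18s\big),\label{eta}\\
R&=K_0+\tfrac15h^2s , \label{R}
\end{align}
with errors of order $g^6$. On shell, $v=(2\pi a/R)^{1/2}\phi$.

The quartic terms of (\ref{L}) that do not contain $\vec b$ are
\[
-hV_4v^4+\tfrac12K_2v^2Y-\tfrac1{20}ht\,(6v^2Z^2+7vYZ+Y^2).
\]
The field redefinitions act on them as the substitution $Z\to m^2v$. With partial integration this gives
\[
v^2Y\to-\tfrac13m^2v^4,\qquad v^2Z^2\to m^4v^4,\qquad vYZ\to-\tfrac13m^4v^4 .
\]
By (\ref{bb}), the operator $Y^2$ enters $\lambda$ as $\frac7{15}m^4v^4$. Since $6-\frac73+\frac7{15}=\frac{62}{15}$,
\begin{equation}
\lambda=-48\pi ah\,\rho,\qquad
\rho=R^{-2}\Big[V_4+\tfrac16K_2\,\eta+\tfrac{31}{150}h^2t\Big]. \label{lam}
\end{equation}
In ordinary units the leading term is $\lambda=-2Ne^4T/\pi^2$. Expanding,
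\begin{align}
\rho={}&1-\tfrac32a+h\big(2+\tfrac13s\big)+a^2\big(\tfrac{35}{16}+\tfrac14s\big)
+h^2\big(3+\tfrac35s+\tfrac{31}{150}t\big)\nonumber\\
&-ah\big(\tfrac{69}8+38\ln2-\tfrac{13}{12}s+\tfrac18t\big)+O(g^6). \label{rho}
\end{align}

At order $h^2$ the sextic coupling comes entirely from removing the field dependence of $K$. The three-loop potential and the four-derivative terms both contribute to it one power of $g^2$ later. Put $\chi=\int dv\,(K/K_0)^{1/2}$. Then
\[
v=\chi-\tfrac13hs\chi^3-\tfrac15ht\chi^5+\dots,
\]
and the coefficient of $\chi^6$ in $\frac12hv^2-hv^4$ is $h^2(\frac43s-\frac15t)$. The magnetic coupling is read directly from (\ref{L}). Thus, at leading order,
\begin{equation}
\sigma=\frac{4\pi^2}{15}a^2h^2(20s-3t),\qquad\kappa=2\pi ahs . \label{sk}
\end{equation}

\section{Results to Fourteenth Order}

Substituting (\ref{lam}) and (\ref{sk}) in (\ref{master}), we obtain
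\begin{align}
\frac{P_{\log}}{\pi^2T^4\ln g}={}&24\,a^2h^{5/2}\Big[\rho^2\eta^{1/2}+\tfrac1{15}h^2s^2\Big]\nonumber\\
&-18(\pi^2-4)\,a^3h^3\rho^3+24(20s-3t)\,a^3h^4 . \label{res}
\end{align}
By (\ref{eta}) and (\ref{rho}), the square bracket equals
\begin{align}
&1-\tfrac{15}4a+h\big(\tfrac92+\tfrac23s\big)
+h^2\big(\tfrac{99}8+\tfrac{169}{60}s+\tfrac8{45}s^2+\tfrac{31}{75}t\big)\nonumber\\
&\quad-ah\big(\tfrac{995}{32}+80\ln2-\tfrac{35}{48}s+\tfrac14t\big)
+a^2\big(\tfrac{155}{16}+\tfrac12\ln2+\tfrac12s\big). \label{br}
\end{align}
The first line of (\ref{res}) contributes at orders $g^9$, $g^{11}$ and $g^{13}$, and the second at $g^{12}$ and $g^{14}$. There is no logarithm below $g^9$, and none at $g^{10}$. The individual coefficients are listed in Sect.~8.

The higher powers of $\ln g$ can also be located. Consider a subgraph with an odd number of loops. The logarithmically divergent part of its integrand is odd under reversal of all loop momenta, so it has no overall pole. Each logarithm therefore uses up at least two loops.

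Suppose a vacuum graph with $2k$ loops gave $\ln^km$. After shrinking $k-1$ of its divergent subgraphs we would be left with a divergent two-loop vacuum graph. All vertices have an even number of legs, so that graph would be a product of two one-loop integrals. Such a product is finite, which is a contradiction. Hence $\ln^kg$ requires at least $2k+1$ loops, and by (\ref{weight}) it cannot appear before order $g^{6k+3}$.

At exactly that order only the leading vertex $\lambda_0$ contributes. The theory is then superrenormalisable. Apart from the four-loop vacuum energy, its only divergence is the two-loop mass divergence seen in (\ref{bb}). Running from the scale $2\pi T$ to the scale $m$ replaces $m^2$ by $m^2+(\lambda_0^2/96\pi^2)\ln m$. A term with $k$ logarithms and only $2k$ vertices must then come from the one-loop pressure $Tm^3/12\pi$. At leading order $\lambda_0^2/(96\pi^2m^2)=8g^6/N^2$, so the first occurrence of each power of $\ln g$ is given by the expansion of
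\begin{equation}
\frac{P_{\rm LL}}{T^4}=\frac{2\pi^2}{9\sqrt3}\,g^3\Big(1+\frac{8}{N^2}\,g^6\ln g\Big)^{3/2}. \label{LL}
\end{equation}

\section{Nonzero Chemical Potential}

Now give all flavours a common chemical potential, with $\bar\mu=\mu_e/2\pi T$ fixed, and include the usual uniform neutralising background. The pressure is then the sum of one-particle irreducible vacuum graphs of (\ref{L}), expanded about $v=i\bar\mu$. In this section all functions are evaluated at that point.

The action is still even in $\vec B$, but it now has odd powers of $\phi$. A graph with $L$ loops is $g^{3L}$ times a series in $g^2$, apart from logarithms. Through order $g^{10}$ we therefore need the two-loop graphs to relative order $g^4$ and the three-loop graphs at leading order.

As in Sect.~5, the quadratic kernel gives
\begin{equation}
m^2=\frac{U''}{K}-\frac{h\ell''}{40}\,U''^{\,2},\qquad R=K+\frac{h\ell''}{20}\,m^2 . \label{mmu}
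\end{equation}
At two loops a logarithm needs two vertices joined by three lines. In such a graph we may replace $\nabla^2$ acting on a massive line by $m^2$, because the difference is a finite product of one-loop integrals. For the fluctuation $\delta v$ this means
\[
\delta v\,Y\to-\tfrac12m^2\delta v^3,\qquad
\delta v\,Z^2\to m^4\delta v^3,\qquad YZ\to-\tfrac12m^4\delta v^3 .
\]
The cubic part of (\ref{L}) becomes $\frac16A_3\,\delta v^3+\frac12h\ell'\,\delta v\,\vec b^{\,2}$, where
\begin{equation}
A_3=U'''-\tfrac32K'm^2-\tfrac{17}{320}\,h\ell'''m^4 . \label{A3}
\end{equation}
The two graphs are
\begin{align*}
\frac{2\pi aA_3^2}{12R^3}\int d^3r\,G^3&\doteq-\frac{aA_3^2}{96\pi R^3}\ln m,\\
\frac{\pi ah^2\ell'^2}{2}\int d^3r\,G\,\frac6{16\pi^2r^6}&\doteq-\frac{ah^2\ell'^2m^4}{128\pi}\ln m .
\end{align*}

At three loops and order $g^9$, only the leading $\phi^3$ and $\phi^4$ vertices occur. A divergent subgraph again consists of two vertices joined by three lines. If both vertices are cubic, the subgraph is an entire vacuum graph. If one is cubic, it is a tadpole and cannot occur in an irreducible graph. Only (\ref{bb}) remains, now with $m^2=h(1+12\bar\mu^2)$. Hence
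\begin{equation}
\frac{P_{\log}}{\pi^2T^4\ln g}=-\frac a{12}\Big[\frac{A_3^2}{R^3}+\frac34h^2\ell'^2m^4\Big]
+24\,a^2h^{5/2}\sqrt{1+12\bar\mu^2}+O(g^{11}). \label{resmu}
\end{equation}
Together with (\ref{K}), (\ref{mmu}), (\ref{A3}) and (\ref{U}), this gives the logarithms at orders $g^6$, $g^8$, $g^9$ and $g^{10}$ in closed form. The first three are
\begin{align}
\frac{P_{\log}}{T^4\ln g}={}&\frac{16\pi^2\bar\mu^2}{3N}\,g^6
\Big\{1+g^2\Big[1-\ell+(1+12\bar\mu^2)\frac{\ell'}{24v}-\frac3N\Big]\Big\}\nonumber\\
&+\frac{8\pi^2}{3\sqrt3\,N^2}\sqrt{1+12\bar\mu^2}\;g^9+O(g^{10}).
\end{align}
Both $\ell$ and $\ell'/v$ are real at $v=i\bar\mu$. The leading term is $P_{\log}=N^2\mu_e^2T^2e^6\ln e/48\pi^6$. It reproduces the off-diagonal susceptibility of QED found in \cite{BIR}.

\section{Conclusion}

Let $g^2=e^2N/4\pi^2$, with $e$ the $\overline{\rm MS}$ coupling at $\bar\Lambda=\pi T\exp(-\gamma)$. The pressure of QED with $N$ massless flavours at $\mu_e=0$ has the expansion
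\begin{equation}
\frac P{T^4}=\sum_{n=0}^{14}p_ng^n+
\big(c_9g^9+c_{11}g^{11}+c_{12}g^{12}+c_{13}g^{13}+c_{14}g^{14}\big)\ln g+O(g^{15}\ln^2g),
\end{equation}
where the $p_n$ depend only on $N$. With $s=7\zeta(3)$ and $t=31\zeta(5)$, eqs.~(\ref{res}) and (\ref{br}) give
\begin{align}
c_9&=\frac{8\pi^2}{3\sqrt3\,N^2},\\
c_{11}&=c_9\Big[\frac32+\frac{2s}9-\frac{15}{4N}\Big],\\
c_{12}&=-\frac{2\pi^2(\pi^2-4)}{3N^3},\\
c_{13}&=c_9\Big[\frac{11}8+\frac{169s}{540}+\frac{8s^2}{405}+\frac{31t}{675}
-\frac1N\Big(\frac{995}{96}+\frac{80}3\ln2-\frac{35s}{144}+\frac t{12}\Big)\nonumber\\
&\hspace{1.2cm}+\frac1{N^2}\Big(\frac{155}{16}+\frac{\ln2}2+\frac s2\Big)\Big],\\
c_{14}&=c_{12}\Big[2+\frac s3-\frac9{2N}\Big]+\frac{8\pi^2(20s-3t)}{27N^3}.
\end{align}
For $N=1$ these are approximately $15.2$, $-5.8$, $-38.6$, $-127$ and $198$. By (\ref{LL}), the first double logarithm is $16\pi^2g^{15}\ln^2g/(3\sqrt3\,N^4)$. All these coefficients vanish as $N\to\infty$ at fixed $g$, in agreement with \cite{IR}. At nonzero chemical potential the corresponding result is (\ref{resmu}).

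A change of scale or scheme replaces $g^2$ by a power series in $g^2$. This creates no logarithm from the terms $p_ng^n$, so the $c_n$ can be converted to any such coupling without knowing the $p_n$. At the physical value of $e$ the new terms are much smaller than the incompletely known $p_6g^6$. They fix the logarithmic structure of the series, but they do not reduce its present numerical uncertainty.

The single logarithm at order $g^{15}$ needs new input. It involves five-loop graphs of the static theory, the three-loop kinetic term, and the $\mu_e^2$ and $\mu_e^4$ terms of the four-loop pressure.

\appendix
\section{The Three-Loop Potential}

We use the coefficients $\alpha_{E1}$, $\alpha_{E2}$ and $\alpha_{E3}$ of \cite{V}. They give the sum of unresummed one-particle irreducible vacuum diagrams through three loops, at any chemical potential. For QED we put $C_A=0$, $C_F=d_A=1$, $T_F=d_F=N$ and $\bar\mu^2=-v^2$. Define $z_1=\zeta'(-1)/\zeta(-1)$ and
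\begin{align*}
\aleph_n&=\zeta'(-n,\tfrac12+v)-(-1)^n\zeta'(-n,\tfrac12-v),\\
\hat\aleph_n&=\zeta'(-n,1+2v)-(-1)^n\zeta'(-n,1-2v),
\end{align*}
where the prime differentiates the first argument of the Hurwitz function. At our scale, and up to a constant, the result of \cite{V} reads
\begin{equation}
U=\frac h2\Big(1-\frac32a\Big)(v^2-2v^4)-\frac{a^2h}{192}\,(X_1+NX_2), \label{U}
\end{equation}
with
\begin{align*}
X_1={}&\tfrac34(1-4v^2)(35-332v^2)-96z_1v^2\\
&+144\big[12v\aleph_2+2(1-8v^2)\aleph_1-v(1-4v^2)\aleph_0\big],\\
X_2={}&96(\gamma+2\ln2)(v^2-2v^4)+(128z_1-56-96\gamma)v^2+(688+576\gamma)v^4\\
&-96\big[8\aleph_3-12v\aleph_2-2(1-8v^2)\aleph_1+v(1-12v^2)\aleph_0\big]\\
&-288\big[\hat\aleph_3-4v\hat\aleph_2+4v^2\hat\aleph_1\big].
\end{align*}

To expand in $v$, use $\zeta'(0,x)=\ln\Gamma(x)-\frac12\ln2\pi$ and $\partial_x\zeta'(-n,x)=n\zeta'(1-n,x)-\zeta(1-n,x)$. With $\Psi=2\gamma+4\ln2$ and $D=(z_1-\ln2)/12$, the terms needed are
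\begin{align*}
\aleph_0&=-\Psi v-\tfrac23sv^3, &
\aleph_1&=D+(1-\tfrac12\Psi)v^2-\tfrac16sv^4,\\
\aleph_2&=(2D-\tfrac1{12})v+(1-\tfrac13\Psi)v^3, &
\aleph_3&={\rm const}+(3D-\tfrac5{24})v^2+(\tfrac{11}{12}-\tfrac14\Psi)v^4,\\
\hat\aleph_1&=-\tfrac16z_1+4(1-\gamma)v^2, &
\hat\aleph_2&=\tfrac13(1-2z_1)v+(8-\tfrac{16}3\gamma)v^3,
\end{align*}
and $\hat\aleph_3={\rm const}+(\frac53-2z_1)v^2+(\frac{44}3-8\gamma)v^4$. They give
\begin{align}
X_1&={\rm const}-(210+96\ln2)v^2+(420+48s)v^4+\dots,\nonumber\\
X_2&={\rm const}+(104+320\ln2)v^2+(32s-16-2688\ln2)v^4+\dots,
\end{align}
and hence (\ref{V}). The $v^2$ terms agree with \cite{V2}. The $v^4$ term of $X_2$ agrees with the constant $C_4=-\frac1{12}-12\ln2+\frac76\zeta(3)$, which was checked numerically in \cite{IR}.

\section{The Two-Loop Kinetic Term}

In this appendix $P=(M,\vec p\,)$ and $P'=(M',\vec p\,')$ are fermion momenta, $Q=P^2$ and $Q'=P'^2$. We write $\langle X\rangle$ for the double sum-integral of $X/(P-P')^2$. In Feynman gauge the two-loop part of ${\cal L}$ is
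\begin{equation}
\tfrac12e^4N\,\big\langle{\rm tr}\,\gamma_\mu S(\vec x,P)\gamma_\mu S(\vec x,P')\big\rangle , \label{two}
\end{equation}
where $S$ is the Wigner transform of $1/\slashed P$. For constant $v$ this equals $e^4N(d-1)f_1(f_1-2b_1)$, which is the two-loop term of (\ref{U}).

\medskip\noindent{\bf B1. Gradient expansion}

To second order in gradients, $S$ obeys
\[
\slashed PS+\tfrac i2\big(\gamma_0v_i\partial_{p_i}-\gamma_i\partial_i\big)S
-\tfrac18\gamma_0v_{ij}\partial_{p_i}\partial_{p_j}S=1 .
\]
With $\gamma_{ij}=\frac12[\gamma_i,\gamma_j]$, iteration gives
\begin{equation}
S_0=\frac{\slashed P}{Q},\qquad S_1=-\frac{i\,v_i\gamma_0\gamma_{ij}p_j}{Q^2},\qquad
S_2=\frac1d\,\big(Z\slashed V_Z+Y\slashed V_Y\big),
\end{equation}
where
\begin{align*}
\slashed V_Z&=M\slashed P\Big(\frac{2-d}{Q^3}-\frac{2M^2}{Q^4}\Big)
+\gamma_0\Big(\frac{3d-4}{4Q^2}+\frac{M^2}{Q^3}\Big),\\
\slashed V_Y&=2(d-1)\Big(\frac{M^2\slashed P}{Q^4}-\frac{M\gamma_0}{Q^3}\Big).
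\end{align*}
In $S_2$ we have averaged $v_{ij}$ and $v_iv_j$ over directions. This is allowed because $S_2$ is multiplied only by $S_0$ in (\ref{two}).

Now use $\gamma_\mu\slashed V\gamma_\mu=(1-d)\slashed V$, $\gamma_\mu S_1\gamma_\mu=(5-d)S_1$ and $f(v)Z\simeq-f'(v)Y$. The two-loop part of $K$ becomes
\begin{equation}
K^{(2)}=e^4N\,\frac{4(d-1)}d\,\big[\,2\,\partial_v{\cal A}-2{\cal B}+(5-d)\,{\cal C}\,\big], \label{ABC}
\end{equation}
\[
{\cal A}=\Big\langle\frac{V_Z\cdot P'}{Q'}\Big\rangle,\qquad
{\cal B}=\Big\langle\frac{V_Y\cdot P'}{Q'}\Big\rangle,\qquad
{\cal C}=\Big\langle\frac{\vec p\cdot\vec p\,'}{Q^2Q'^2}\Big\rangle .
\]

\medskip\noindent{\bf B2. The sum-integrals}

Let $J_x=\Gamma(1-d/2)\,|x|^{d-2}/(4\pi)^{d/2}$ be the one-loop tadpole of mass $|x|$. Define $F_k=T\sum_nJ_M/M^k$, and let $\hat F_k$ be the same sum over nonzero bosonic frequencies. Then $\hat F_k=0$ for odd $k$, and $\partial_vF_k=(d-2-k)F_{k+1}$. Put
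\[
W=\hat F_0-F_0,\qquad S^{jk}_n=\langle M^jM'^k/(Q^nQ')\rangle .
\]
We eliminate scalar products by $2P\cdot P'=Q+Q'-(P-P')^2$. In ${\cal C}$ we also use $\partial_vS_2^{10}=S_2^{00}-4S_3^{20}-2\langle MM'/(Q^2Q'^2)\rangle$. This gives
\begin{align*}
{\cal A}&=\tfrac{2-d}2S_2^{10}+\tfrac{3d-4}4S_2^{01}+S_3^{21}-S_3^{30}-\tfrac1{24}d(d-2)(d-4)F_3W,\\
{\cal B}&=(d-1)\big[S_3^{20}-2S_3^{11}-\tfrac1{48}(d-2)(d-4)(d-6)F_4W\big],\\
{\cal C}&=\tfrac12S_2^{00}+\tfrac12\partial_vS_2^{10}+2S_3^{20}-\tfrac18(d-2)^2F_2^2 .
\end{align*}

At fixed frequencies the $S_n^{jk}$ contain two-loop vacuum integrals with signed masses $x=M$, $y=-M'$ and $z=M'-M$, so that $x+y+z=0$. Such integrals are known to factorise \cite{DS}. Let $I_n$ be the one with the $x$ propagator raised to the power $n$. For general masses, the standard integration-by-parts identity is
\[
\Delta\,\frac{\partial I_1}{\partial x^2}=(d-3)(x^2-y^2-z^2)I_1
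+(d-2)\Big[\frac{x^2-y^2+z^2}{2x^2}J_xJ_y+(y\leftrightarrow z)-J_yJ_z\Big],
\]
with $\Delta=(x^2-y^2-z^2)^2-4y^2z^2$. We evaluate this identity and its first two $x^2$-derivatives at $x+y+z=0$, where $\Delta=0$. The result is
\begin{align*}
I_2&=k_2\Big[J_xJ_y\Big(\frac1{x^2y^2}+\frac{d-4}{x^3y}\Big)+(y\leftrightarrow z)-\frac{J_yJ_z}{y^2z^2}\Big],\\
I_3&=k_3\Big[J_xJ_y\Big(\frac1{x^3y^3}+\frac{d-5}{x^4y^2}+\frac{u}{x^5y}\Big)+(y\leftrightarrow z)+\frac{J_yJ_z}{y^3z^3}\Big],
\end{align*}
where
\[
k_2=-\frac{d-2}{4(d-5)},\qquad k_3=\frac{(d-2)(d-4)}{8(d-5)(d-7)},\qquad u=\frac{(d-5)(d-6)}2 .
\]
At $z=0$ the terms with $J_z$ are scaleless and are dropped. In each term we sum over the two frequencies that label its $J$'s:
\begin{align*}
S_2^{00}&=k_2\big[F_2^2-(d-4)F_1F_3\big],\\
S_2^{10}&=k_2(5-d)F_1F_2,\\
S_2^{01}&=k_2\big[F_1F_2+(d-4)F_3W\big],\\
S_3^{20}&=k_3\big[(d-5)F_2^2-(1+u)F_1F_3+(d-3)F_2\hat F_2\big],\\
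S_3^{11}&=k_3\big[-F_2^2+(d-5)F_1F_3+uF_4W+(d-3)F_2\hat F_2\big],\\
S_3^{21}-S_3^{30}&=k_3(u-1)\big[F_1F_2+F_3W\big].
\end{align*}
Therefore
\begin{align*}
{\cal A}&=\tfrac1{12}d\,k_2\big[3(d-3)F_1F_2+2(d-2)(d-4)F_3W\big],\\
{\cal B}&=(d-1)k_3\big[(d-3)\big(F_2^2-F_2\hat F_2-\tfrac{d-4}2F_1F_3\big)-\tfrac13(d-1)uF_4W\big],\\
{\cal C}&=k_3\big[(d-3)(F_2^2+2F_2\hat F_2)-4F_1F_3\big].
\end{align*}
We insert these in (\ref{ABC}) and use $f_2=\frac{2-d}2F_2$, $b_2=\frac{2-d}2\hat F_2$ and $f_3=\frac18(d-2)(d-4)F_4$. This gives
\begin{align}
\frac{K^{(2)}}{e^4N}={}&\frac{2(d-1)(d-3)}{d(d-2)(d-5)(d-7)}
\Big[8(d-4)f_2b_2-(d^3-7d^2+2d+28)f_2^2\Big]\nonumber\\
&-\frac{4(d-1)(d^3-10d^2+15d+6)}{3d(d-7)}\,f_3W+\Big(\frac23+O(\epsilon)\Big)F_1F_3 . \label{K2d}
\end{align}
At $v=0$ the last term vanishes. The rest then agrees, for all $d$, with the $C_F$ terms of eq.~(C.10) of \cite{MS}, taking $N_f=2N$.

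\medskip\noindent{\bf B3. Expansion about $d=3$}

By (\ref{f2}), the first line of (\ref{K2d}) equals
\[
\frac1{(16\pi^2)^2}\Big[\frac2\epsilon+\frac{43}3+\frac43\ell-\frac{32}3\ln2\Big].
\]
The pole is independent of $v$. It is cancelled by the two-loop charge counterterm, $-2e^4N/[(16\pi^2)^2\epsilon]$ in $K$. The second line of (\ref{K2d}) is finite and equals $\frac13F_4W+\frac23F_1F_3$, where
\[
F_1=\frac v{4\pi^2},\qquad F_3=\frac{\ell'}{8\pi^2},\qquad
F_4=-\frac{\ell''}{16\pi^2},\qquad W=\frac{1-4v^2}{32\pi^2}.
\]
Since $e^4N/(16\pi^2)^2=3ah/16$, the sum is the last term of (\ref{K}).

\end{document}
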